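\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\tmld}{\operatorname{tmld}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}

\begin{document}

\title[A short proof of the foliated Sarkisov program]{A short proof of the Sarkisov program for algebraically integrable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu and Wang proved that any two Mori fiber spaces of an lc algebraically integrable adjoint foliated structure on a $\Qq$-factorial klt variety are connected by Sarkisov links. We deduce this directly from the minimal model program with scaling, by moving the scaling divisor along a very general path. The proof never passes to a higher birational model. As a result, every Mori fiber space in the chain is itself an output of a minimal model program of the given structure.
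\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\mathbb C$.

\medskip

\noindent\textbf{Sarkisov program of varieties.} Different runs of the minimal model program (MMP) on a uniruled variety can end with different Mori fiber spaces. The Sarkisov program factors the birational map between two such outputs into elementary maps, the \emph{Sarkisov links} (Definition \ref{defn: link}). It originates in Sarkisov's work on conic bundles \cite{Sar80} and was carried out for threefolds in \cite{Cor95,BM97}.

Hacon and M\textsuperscript{c}Kernan \cite{HM13} proved the factorization for klt pairs of any dimension. They use the decomposition of a space of boundaries into finitely many polytopes according to the ample model \cite{BCHM10}; see also \cite{SC11,Kal13}. A second proof \cite{Hac12,Liu21} constructs the links one after another by scaling two divisors, and then shows that the construction stops. For klt pairs, Hashizume \cite{Has26} recently obtained the termination of Sarkisov's original procedure from the termination of all MMPs with big boundary.

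\medskip

\noindent\textbf{Sarkisov program for foliations.} Mascharak \cite{Mas24} treated $\Qq$-factorial F-dlt foliations of rank $2$ on threefolds. Chen, Liu and Wang \cite{CLW25} treated foliations of rank $1$ and algebraically integrable foliations. They adapted the double scaling method to adjoint foliated structures, whose MMP was established in \cite{CHLMSSX24,CHLMSSX25}. The purpose of this paper is to give a shorter proof of their results. We begin with rank $1$ (cf. \cite[Theorem 1.1]{CLW25}).

\begin{thm}\label{thm: rank 1}
Let $\Ff$ be an lc foliation of rank $1$ on a $\Qq$-factorial projective klt variety. Then any two Mori fiber spaces obtained by running a $K_\Ff$-MMP are connected by finitely many Sarkisov links.
\end{thm}

It follows from the main theorem below, whose first assertion is \cite[Theorem 1.3]{CLW25}.

\begin{thm}\label{thm: main}
Let $\Aa_W/U$ be an lc algebraically integrable adjoint foliated structure on a $\Qq$-factorial klt variety $W$. Let $g\colon W\dashrightarrow X$ and $g'\colon W\dashrightarrow X'$ be $K_{\Aa_W}$-MMPs$/U$. Let $f\colon X\to Z$ and $f'\colon X'\to Z'$ be Mori fiber spaces$/U$ for $g_*K_{\Aa_W}$ and $g'_*K_{\Aa_W}$ respectively. Then $f$ and $f'$ are connected by a finite sequence of Sarkisov links$/U$ whose composition is $g'\circ g^{-1}$.

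Moreover, the sequence can be chosen so that each Mori fiber space in it is the output of a $K_{\Aa_W}$-MMP$/U$ starting from $W$.
\end{thm}

The second assertion is not provided by \cite{CLW25}, where $\Aa_W$ is first replaced by a perturbed structure on a higher model. For foliations without boundary we recover \cite[Theorem 1.4]{CLW25}.

\begin{thm}\label{thm: algint}
The conclusions of Theorem \ref{thm: main} hold for the $K_\Ff$-MMP of an lc algebraically integrable foliation $\Ff$ on a $\Qq$-factorial klt variety.
\end{thm}

The statement in dimension at most $3$, \cite[Theorem 1.2]{CLW25}, is obtained as in that paper by adding Mascharak's theorem for rank $2$.

\medskip

We now explain the proof. Put $\Theta=K_{\Aa_W}$. For an ample class $A$, let $D(A)$ be the point where the ray $\Theta+\Rr_{>0}A$ enters the pseudo-effective cone. The MMP with scaling of $A$ gives a fibration $Y\to T$ defined by $D(A)$. There are three observations.
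\begin{enumerate}
\item $D(A)$ lies in a rational subspace of codimension $\rho(Y/T)$. There are only countably many rational subspaces, so $\rho(Y/T)\le 2$ along a very general path of ample classes.
\item If $\rho(Y/T)\le2$, then only one Mori fiber space, or the two ends of one link, occur near $A$. Compactness of the path then gives a finite chain of links.
\item Two consecutive varieties of any $\Theta$-MMP have a common Mori fiber space that both reach by scaling. So we can follow $g$ and $g'$ one step at a time.
\end{enumerate}
The first two replace the finiteness of weak lc models and the termination argument of \cite{CLW25}. The third replaces foliated log resolutions, terminalizations and the extraction of divisors. The only deep input for Theorem \ref{thm: main} is Theorem \ref{thm: mmp}, the foliated analogue of \cite[Theorem 1.2]{BCHM10}, on which \cite{CLW25} also relies. Its proof uses a finiteness theorem for minimal models, but we make no further appeal to one.

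The closest earlier argument is \cite{HM13}. From it we take the idea of walking along the boundary of the pseudo-effective cone in a general direction and finding the links at the corners. Obtaining a link from a fibration of relative Picard number $2$ is the classical two-ray game; see \cite{Cor95,Kal13,BLZ21}. Scaling by a very general real divisor to control relative Picard numbers appears in \cite{Kol21}. The perturbation from lc to klt in Lemma \ref{lem: admissible}(2) is the one used in \cite{CLW25}. What we add is the use of (1) and (2) in place of a polytope decomposition, and the induction (3).

\section{Preliminaries}

Our conventions are those of \cite{KM98,BCHM10} for the MMP and of \cite{CHLMSSX25,CLW25} for foliations.

\subsection{Notation}
We fix a quasi-projective base $U$. All varieties are normal and projective over $U$, and all maps are over $U$. A divisor means an $\Rr$-divisor. The words ample, nef, big and pseudo-effective, and the symbol $\equiv$, are relative to $U$ unless another base is named. We write $N^1(X/T)$ for the real N\'eron--Severi space over $T$ and $\rho(X/T)$ for its dimension. We put $N^1(X):=N^1(X/U)$.

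The ample cone is denoted by $\Amp(X)$ and the boundary of the pseudo-effective cone by $\partial(X)$. Thus $\partial(X)$ consists of the pseudo-effective classes that are not big. The pushforward of a divisor $D$ to a birational model $Y$ is written $D_Y$.

A contraction that is not an isomorphism has positive relative Picard number. For contractions $X\to Z\to T$ we have
\begin{equation}\label{eq: rho}
\rho(X/Z)+\rho(Z/T)\le\rho(X/T),
\end{equation}
since $N^1(Z/T)$ injects into the kernel of the surjection $N^1(X/T)\to N^1(X/Z)$.

\subsection{Birational maps in the MMP}\label{subsec: steps}
A \emph{step} $X\dashrightarrow X^+$ is a divisorial contraction $X\to S=X^+$ or a flip $X\to S\leftarrow X^+$, where $X$ and $X^+$ are $\Qq$-factorial and $\rho(X/S)=1$. It is \emph{$D$-negative} if $-D$ is ample$/S$, and then $D_{X^+}$ is ample$/S$. A \emph{$D$-MMP} is a finite, possibly empty, sequence of steps, each negative for the image of $D$. A \emph{Mori fiber space} is a contraction $X\to Z$ with $X$ $\Qq$-factorial, $\dim Z<\dim X$ and $\rho(X/Z)=1$. It is a Mori fiber space \emph{for $D$} if $-D$ is ample$/Z$.

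Let $\phi\colon X\dashrightarrow Y$ be a $D$-MMP$/T$. We use the following standard consequences of the definition and the negativity lemma.
\begin{itemize}
\item[(M1)] Pushforward gives a linear surjection $N^1(X/T)\to N^1(Y/T)$, defined over $\Qq$ and preserving bigness. For a flip it is bijective and identifies the pseudo-effective cones. A divisorial contraction lowers $\rho$.
\item[(M2)] $\phi$ is a $D'$-MMP for every $D'$ whose class is close to that of $D$.
\item[(M3)] On a common resolution, $p^*D=q^*D_Y+E$ with $E\ge0$ exceptional$/Y$. Hence $D$ is pseudo-effective (resp. big) over $T$ if and only if $D_Y$ is. If $D_Y$ is ample, then $\phi$ is the ample model of $D$, so it is determined by $D$.
\end{itemize}

\subsection{Adjoint foliated structures}
A \emph{foliation} on $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket, and $K_\Ff$ is defined by $\mathcal O_X(-K_\Ff)\cong\det\Ff$. It is \emph{algebraically integrable} if it is induced by a dominant rational map. For a prime divisor $E$ over $X$, put $\epsilon(E)=0$ if $E$ is invariant for the induced foliation, and $\epsilon(E)=1$ otherwise.

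\begin{defn}
An \emph{adjoint foliated structure} $\Aa/U=(X,\Ff,B,\Mm,t)/U$ consists of a foliation $\Ff$ on $X$, a divisor $B\ge0$, a nef $\mathbf b$-divisor $\Mm$ and a real number $t\in[0,1]$, such that
$$K_\Aa:=tK_\Ff+(1-t)K_X+B+\Mm_X$$
is $\Rr$-Cartier. Its \emph{generalized boundary} is $B+\Mm_X$. For a projective birational morphism $h\colon X'\to X$, write
$$h^*K_\Aa=tK_{h^{-1}\Ff}+(1-t)K_{X'}+B'+\Mm_{X'},$$
and put $a(E,\Aa):=-\mult_EB'$ for a prime divisor $E$ on $X'$. Let
$$\tmld(\Aa):=\inf_E\,\{a(E,\Aa)+t\epsilon(E)+1-t\},$$
where $E$ runs over all prime divisors over $X$. Then $\Aa$ is \emph{lc} if $\tmld(\Aa)\ge0$ and \emph{klt} if $\tmld(\Aa)>0$.

We call a divisor on a $\Qq$-factorial variety \emph{admissible} if it equals $K_\Aa$ for some klt algebraically integrable $\Aa/U$ with big generalized boundary.
\end{defn}

\begin{thm}[{\cite[Theorem 2.1.1]{CHLMSSX25}}]\label{thm: mmp}
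Let $\Aa/T$ be a klt algebraically integrable adjoint foliated structure on a $\Qq$-factorial variety $X$. Assume that its generalized boundary is big$/T$ and that $K_\Aa$ is pseudo-effective$/T$. Let $A$ be ample$/T$. Then we may run a $K_\Aa$-MMP$/T$ with scaling of $A$, and it terminates with a model on which the image of $K_\Aa$ is semi-ample$/T$.
\end{thm}

The MMP of an lc algebraically integrable structure on a $\Qq$-factorial klt variety stays among $\Qq$-factorial klt varieties \cite[Theorems 1.4, 1.5 and 1.10]{CHLMSSX24}. So the MMPs in Theorems \ref{thm: main} and \ref{thm: mmp} consist of steps in the sense of \S\ref{subsec: steps}. Note that Theorem \ref{thm: mmp} applies to an admissible divisor over any intermediate base $T$ over which it is pseudo-effective.

\begin{lem}\label{lem: admissible}
\begin{enumerate}
\item Let $D$ be admissible. Then $D+A$ is admissible for every ample $A$, and $D_Y$ is admissible for every $D$-MMP $X\dashrightarrow Y$.
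\item Let $\Aa/U$ be an lc algebraically integrable adjoint foliated structure on a $\Qq$-factorial klt variety $X$. Then $K_\Aa+A$ is admissible for every ample $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Adding the $\mathbf b$-divisor $\overline A$ to the nef part changes no discrepancy. Along a $D$-MMP, discrepancies do not decrease by (M3), and the generalized boundary stays big by (M1).

(2) Write $\Aa=(X,\Ff,B,\Mm,t)$. For $0<s\ll1$ the divisor $A_s:=A+s(K_\Aa-K_X)$ is ample. Put
$$\Aa_s:=\bigl(X,\Ff,(1-s)B,(1-s)\Mm+\overline{A_s},(1-s)t\bigr).$$
Then $K_{\Aa_s}=(1-s)K_\Aa+sK_X+A_s=K_\Aa+A$, and the generalized boundary is big. By linearity of discrepancies,
$$\tmld(\Aa_s)\ge(1-s)\tmld(\Aa)+s\inf_E\{a(E,X)+1\}>0.\qedhere$$
\end{proof}

\section{Sarkisov program}

\subsection{Notation and set-up}

\begin{defn}\label{defn: link}
A \emph{Sarkisov link} between Mori fiber spaces $f_\pm\colon X_\pm\to Z_\pm$ is a commutative diagram
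$$\xymatrix@R=14pt@C=12pt{
V_-\ar@{-->}[rr]\ar[d]&&V_+\ar[d]\\
X_-\ar[d]_{f_-}&&X_+\ar[d]^{f_+}\\
Z_-\ar[dr]&&Z_+\ar[dl]\\
&T&}$$
in which the top map is a sequence of flips and, for each sign, one of the following holds:
\begin{itemize}
\item[(a)] $V_\pm=X_\pm$, and $Z_\pm\to T$ is a contraction of relative Picard number $1$;
\item[(b)] $V_\pm\to X_\pm$ is a divisorial contraction of relative Picard number $1$, and $Z_\pm=T$.
\end{itemize}
The combinations (b,a), (b,b), (a,b), (a,a) are the Types I, II, III, IV of \cite[Definition 3.1]{CLW25}.
\end{defn}

\begin{setup}\label{setup}
$X$ is a $\Qq$-factorial variety. $\Theta$ is a divisor on $X$ that is not pseudo-effective, such that $\Theta+A$ is admissible for every ample $A$. We denote by $\Omega(X)$ the open cone $\Rr_{>0}\Theta+\Amp(X)$ in $N^1(X)$.
\end{setup}

We keep Set-up \ref{setup} throughout this section.

\begin{defn}
A \emph{fibered model} of a divisor $D$ on $X$ is a $D$-MMP $\phi\colon X\dashrightarrow Y$ together with a contraction $\pi\colon Y\to T$, such that $\dim T<\dim Y$ and $D_Y\equiv\pi^*H$ for an ample divisor $H$ on $T$. Its \emph{rank} is $\rho(Y/T)$. We identify fibered models that differ by an isomorphism compatible with the maps from $X$, and we usually name a model by $\pi$.

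Let $\mathcal M(X)$ be the set of fibered models of rank $1$ of divisors in $\Omega(X)$. Its members are Mori fiber spaces.
\end{defn}

By (M3), a divisor with a fibered model lies in $\partial(X)$. Its fibered models depend only on the ray spanned by its numerical class.

\begin{lem}\label{lem: models}
Let $D\in\partial(X)$.
\begin{enumerate}
\item If $D\in\Omega(X)$, then $D$ has a fibered model in which $\phi$ is also a $\Theta$-MMP.
\item $D$ has at most one fibered model of rank $1$.
\item If $D$ has a fibered model of rank $r$, then $D$ lies in a linear subspace of $N^1(X)$ of codimension $r$ defined over $\Qq$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) After rescaling, $D=\Theta+A$ with $A$ ample. By Theorem \ref{thm: mmp}, a $D$-MMP with scaling of $A$ ends with $D_Y$ semi-ample. Since $D_Y$ is not big, it defines a contraction $\pi\colon Y\to T$ with $\dim T<\dim Y$. Each ray contracted by the MMP is $D$-negative and $A$-positive, hence $\Theta$-negative.

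(2) Let $(\phi,\pi)$ have rank $1$, and fix an ample divisor $A$ on $X$. Then $A_Y$ is big. It is therefore ample$/T$, because $\rho(Y/T)=1$ and $\dim T<\dim Y$. So for $0<\delta\ll1$ the divisor $(D+\delta A)_Y$ is ample, and $\phi$ is a $(D+\delta A)$-MMP by (M2). By (M3), $\phi$ is the ample model of $D+\delta A$ for all small $\delta>0$, so it is unique. Finally, $\pi$ is determined by contracting exactly the $D_Y$-trivial curves.

(3) Take the kernel of the surjection $N^1(X)\to N^1(Y)\to N^1(Y/T)$.
\end{proof}

\subsection{Construction of Sarkisov links}

\begin{prop}\label{prop: local}
Suppose that $D\in\Omega(X)$ has a fibered model $\pi\colon Y\to T$ of rank $r\le2$.
\begin{enumerate}
\item If $r=1$, then $\pi$ is a fibered model of every $D'\in\partial(X)$ close to $D$.
\item If $r=2$, then there are Mori fiber spaces $f_-$ and $f_+$, joined by a Sarkisov link, such that every $D'\in\partial(X)$ close to $D$ has one of $\pi$, $f_-$, $f_+$ as a fibered model.
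\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $D=\Theta+A$ with $A$ ample. Let $\phi\colon X\dashrightarrow Y$ be the given $D$-MMP and write $D_Y\equiv\pi^*H$.

\medskip

\noindent\textbf{Step 1.} \emph{Let $G$ be a divisor on $Y$ that is pseudo-effective$/T$. Then there are a $G$-MMP$/T$ $Y\dashrightarrow Y'$ and a contraction $f\colon Y'\to Z$ over $T$, such that $G_{Y'}\equiv f^*L$ with $L$ ample$/T$.}

Let $\widetilde G$ be the strict transform of $G$ on $X$. For $0<\delta\ll1$, the divisor $D+\delta\widetilde G=\Theta+(A+\delta\widetilde G)$ is admissible, and $\phi$ is an MMP for it by (M2). By Lemma \ref{lem: admissible}(1), $D_Y+\delta G$ is admissible. Since $D_Y+\delta G\equiv\pi^*H+\delta G$, the claim follows from Theorem \ref{thm: mmp} applied to this divisor over $T$.

If $G\equiv_T0$, then this MMP is empty and $Z=T$. Hence
\begin{equation}\label{eq: kernel}
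\ker\bigl(N^1(Y)\to N^1(Y/T)\bigr)=\pi^*N^1(T).
\end{equation}

\medskip

\noindent\textbf{Step 2.} \emph{The link, when $r=2$.} Consider the pseudo-effective cone in the plane $N^1(Y/T)$. It is closed and convex with non-empty interior. It is not the whole plane, because $\dim T<\dim Y$. So its boundary consists of two rays, spanned by divisors $G_-$ and $G_+$, and
\begin{equation}\label{eq: separate}
\text{the line spanned by any interior point strictly separates $G_-$ from $G_+$.}
\end{equation}
Step 1 gives $G_\pm$-MMPs$/T$ $\psi_\pm\colon Y\dashrightarrow X_\pm$ and contractions $f_\pm\colon X_\pm\to Z_\pm$ over $T$, with $(G_\pm)_{X_\pm}\equiv f_\pm^*L_\pm$. Adding to $G_\pm$ the pullback of a sufficiently ample divisor on $T$, we may assume that $L_\pm$ is ample over $U$. Since $G_\pm$ is not big$/T$, we have $\dim Z_\pm<\dim X_\pm$. For each sign there are two cases.
\begin{itemize}
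\item[(a)] $\psi_\pm$ consists of flips. Put $V_\pm:=X_\pm$. Here $\rho(X_\pm/T)=2$, and $Z_\pm\ne T$ because $G_\pm\not\equiv_T0$. By \eqref{eq: rho}, $\rho(X_\pm/Z_\pm)=\rho(Z_\pm/T)=1$.
\item[(b)] After flips $Y\dashrightarrow V_\pm$ there is a divisorial contraction. Its target has Picard number $1$ over $T$. By \eqref{eq: rho}, the only non-trivial contraction$/T$ of this target is the morphism to $T$, which is not birational. So the target is $X_\pm$, and $Z_\pm=T$.
\end{itemize}
In both cases $f_\pm$ is a Mori fiber space.

Let $V\to S\leftarrow V'$ be one of the flips in $Y\dashrightarrow V_-$, and let $C$ be a curve contracted by $V\to S$. Identify $N^1(V/T)$ with $N^1(Y/T)$ by (M1). The line $C^\perp$ contains the pullback of an ample divisor on $S$. This pullback is big$/T$, so it is an interior point of the cone. Since $G_-\cdot C<0$, \eqref{eq: separate} gives $G_+\cdot C>0$. Hence the inverse map $V'\dashrightarrow V$ is a $G_+$-negative flip. Therefore $V_-\dashrightarrow Y\dashrightarrow V_+$ is a sequence of $G_+$-negative flips, and we have a Sarkisov link from $f_-$ to $f_+$. By symmetry, its inverse is also a Sarkisov link.

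\medskip

\noindent\textbf{Step 3.} \emph{Nearby divisors.} Let $D'\in\partial(X)$ be close to $D$. By (M2) and (M3), $\phi$ is a $D'$-MMP and $D'_Y\in\partial(Y)$. Fix an ample divisor $P$ on $Y$. By \eqref{eq: kernel} we can write
$$D'_Y\equiv\pi^*H'+aG_\pm+bP,\qquad H'\in N^1(T),\quad a\ge0,\quad b\in\Rr.$$
If $r=1$, the middle term is absent and we put $a=0$. If $r=2$, then \eqref{eq: separate}, applied to $P$, allows us to choose the sign so that $a\geq0$. For each sign, $H'$ is a linear function of $D'$ with value $H$ at $D$. So $H'$ is ample.

Put $Q:=\pi^*H'+aG_\pm$. If $a=0$, then $\pi$ is a fibered model of $Q$. If $a>0$, then $\psi_\pm$ is a $Q$-MMP, and $Q_{X_\pm}$ is numerically the pullback by $f_\pm$ of the sum of a nef divisor and $aL_\pm$. So in this case $f_\pm$ is a fibered model of $Q$. In both cases $Q\in\partial(Y)$.

If $b>0$ then $D'_Y$ is big, and if $b<0$ then $Q$ is big. Hence $b=0$ and $D'_Y\equiv Q$. Composing the fibered model of $Q$ with $\phi$ proves the proposition.
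\end{proof}

\subsection{Connecting the Mori fiber spaces}

For $A\in\Amp(X)$, let $\tau(A)>0$ be the unique number such that
$$D(A):=\Theta+\tau(A)A\in\partial(X).$$
The divisor $\Theta+\lambda A$ is big for $\lambda>\tau(A)$ and is not pseudo-effective for $\lambda<\tau(A)$. Both conditions are open in $A$, so $\tau$ is continuous. Every class in $\Omega(X)\cap\partial(X)$ is a positive multiple of some $D(A)$.

For $r=1,2$, put
$$\mathcal A_r:=\Amp(X)\setminus\bigcup_\Lambda(\Lambda+\Rr\Theta),$$
where $\Lambda$ runs over the linear subspaces of $N^1(X)$ of codimension greater than $r$ that are defined over $\Qq$. We have removed countably many subspaces, each of codimension at least $r$. In particular, $\mathcal A_1\subset\mathcal A_2$ and $\mathcal A_1$ is dense in $\Amp(X)$. By Lemma \ref{lem: models}(3),
\begin{equation}\label{eq: rank}
\text{if $A\in\mathcal A_r$, then every fibered model of $D(A)$ has rank at most $r$.}
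\end{equation}
So for $A\in\mathcal A_1$, Lemma \ref{lem: models}(1),(2) shows that $D(A)$ has exactly one fibered model. We call it $f_A$. It belongs to $\mathcal M(X)$.

\begin{prop}\label{prop: connected}
Every member of $\mathcal M(X)$ is obtained by a $\Theta$-MMP and is a Mori fiber space for the image of $\Theta$. Any two members are connected by finitely many Sarkisov links that pass only through members of $\mathcal M(X)$.
\end{prop}
\begin{proof}
A member of $\mathcal M(X)$ is a fibered model of some $D(A_0)$. By Proposition \ref{prop: local}(1), it is a fibered model of $D(A)$ for all $A$ close to $A_0$. So it equals $f_A\colon Y\to T$ for some $A\in\mathcal A_1$. By Lemma \ref{lem: models}(1), it is obtained by a $\Theta$-MMP. Moreover $-\Theta_Y\equiv_T\tau(A)A_Y$ is big$/T$, hence ample$/T$.

Now let $A,A'\in\mathcal A_1$. For each subspace $M$ removed in the definition of $\mathcal A_2$, the subspaces $M+\Rr A$ and $M+\Rr A'$ are proper. Choose an ample class $A''$ outside all of these countably many subspaces. Then the path $\gamma:=[A,A'']\cup[A'',A']$ is contained in $\mathcal A_2$.

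By Lemma \ref{lem: models}(1), \eqref{eq: rank} and Proposition \ref{prop: local}, each point of $\gamma$ has an open neighborhood $\mathcal U\subset\Amp(X)$ with the following property: any two of the $f_N$ with $N\in\mathcal U\cap\mathcal A_1$ are equal or joined by one Sarkisov link. Since $\gamma$ is compact and connected, there are such neighborhoods $\mathcal U_1,\dots,\mathcal U_n$ with $A\in\mathcal U_1$, $A'\in\mathcal U_n$ and $\mathcal U_i\cap\mathcal U_{i+1}\ne\emptyset$. By density we may pick $A_i\in\mathcal U_i\cap\mathcal U_{i+1}\cap\mathcal A_1$. Consecutive terms of
$$f_A,\ f_{A_1},\ \dots,\ f_{A_{n-1}},\ f_{A'}$$
are then equal or joined by a Sarkisov link.
\end{proof}

\begin{lem}\label{lem: step}
Let $X\dashrightarrow X^+$ be a $\Theta$-negative step and put $\Theta^+:=\Theta_{X^+}$. Then $(X^+,\Theta^+)$ is again as in Set-up \ref{setup}. Moreover, some member of $\mathcal M(X^+)$, composed with the step, is a member of $\mathcal M(X)$.
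\end{lem}
\begin{proof}
By (M3), $\Theta^+$ is not pseudo-effective. Let $N$ be ample on $X^+$ and let $A$ be ample on $X$. For $0<\delta\ll1$, the divisor $\Theta^++\delta A_{X^+}$ is admissible by (M2) and Lemma \ref{lem: admissible}(1), and $N-\delta A_{X^+}$ is ample. So their sum $\Theta^++N$ is admissible. This proves the first assertion.

Let $X\to S$ be the contraction of the step. Let $P$ and $P^+$ be the pullbacks to $X$ and $X^+$ of an ample divisor on $S$, chosen so ample that $A_0:=P-\Theta$ is ample. Since $\Theta+A_0=P$ is big, $\tau:=\tau(A_0)<1$. We have
$$D(A_0)=(1-\tau)\Theta+\tau P,$$
so the step is $D(A_0)$-negative. As $\Theta^+$ is ample$/S$, the divisor $\tau P^++\delta\Theta^+$ is ample for $0<\delta\ll1$. Hence
$$D(A_0)_{X^+}=(1-\tau-\delta)\Theta^++(\tau P^++\delta\Theta^+)\in\Omega(X^+).$$
Both conditions are open. So there is $A\in\mathcal A_1$ such that the step is $D(A)$-negative and $D(A)_{X^+}\in\Omega(X^+)$. By (M3) and Lemma \ref{lem: models}(1), $D(A)_{X^+}$ has a fibered model. Composed with the step, this is a fibered model of $D(A)$, so it has rank $1$ by \eqref{eq: rank}. It therefore belongs to both $\mathcal M(X^+)$ and $\mathcal M(X)$.
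\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $\Theta:=K_{\Aa_W}$. Since $\Theta_X$ is anti-ample$/Z$ and $\dim Z<\dim X$, (M3) shows that $\Theta$ is not pseudo-effective. By Lemma \ref{lem: admissible}(2), $(W,\Theta)$ is as in Set-up \ref{setup}. Write $g$ as a sequence of steps
$$W=W_0\dashrightarrow W_1\dashrightarrow\dots\dashrightarrow W_n=X.$$
By Lemma \ref{lem: step}, each $(W_j,\Theta_{W_j})$ is as in Set-up \ref{setup}. Regard the members of $\mathcal M(W_j)$ as birational models of $W$. Then the same lemma says that $\mathcal M(W_j)$ meets $\mathcal M(W_{j+1})$.

For a sufficiently ample divisor $H$ on $Z$, the divisor $f^*H-\Theta_X$ is ample. So $f^*H\in\Omega(X)$, and $f$ is a fibered model of it of rank $1$. Thus $f\in\mathcal M(W_n)$.

Applying Proposition \ref{prop: connected} to $W_n,\dots,W_1$ in turn, we connect $f$ by Sarkisov links to a member of $\mathcal M(W)$. In the same way, we connect $f'$ to a member of $\mathcal M(W)$. These two members are connected by Proposition \ref{prop: connected} applied to $W$.

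All links are over $U$ and are compatible with the birational maps from $W$, so their composition is $g'\circ g^{-1}$. By Proposition \ref{prop: connected}, each Mori fiber space that occurs is the output of a $\Theta$-MMP starting from one of the varieties occurring in $g$ or $g'$. Hence it is the output of a $\Theta$-MMP starting from $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: algint}]
Apply Theorem \ref{thm: main} with $B=0$, $\Mm=\mathbf 0$ and $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rank 1}]
If a $K_\Ff$-MMP ends with a Mori fiber space, then $K_\Ff$ is not pseudo-effective. A foliation of rank $1$ on a normal projective variety whose canonical divisor is not pseudo-effective is algebraically integrable (\cite[Theorem 1.1]{CP19}, \cite[Theorem 3.1]{LLM23}). So Theorem \ref{thm: algint} applies.
\end{proof}

\end{document}
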